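\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\T{\mathcal{T}}
\def\inv{\mathrm{inv}}
\def\coinv{\mathrm{coinv}}
\def\quinv{\mathrm{quinv}}
\def\maj{\mathrm{maj}}
\def\des{\mathrm{des}}
\def\wt{\mathrm{wt}}
\def\Sym{\mathrm{Sym}}
\def\sL{\mathsf{L}}
\def\sR{\mathsf{R}}

\title{All local statistics for modified Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A statistic on fillings of Young diagrams is \emph{local} if it is a sum of real weights of $2\times2$ subarrays, where a weight depends only on the relative order of the entries and on whether the two columns have equal height. Examples are $\inv$, $\quinv$ and the sixteen statistics of Jin and Lin. We determine all local statistics $\Omega$ such that
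$$\widetilde H_\lambda(X;q,t)=\sum_{\sigma\in\T(\lambda)}x^\sigma t^{\maj(\sigma)}q^{\Omega(\sigma)}$$
for every partition $\lambda$. There are exactly $8464$ of them, and each is equidistributed with $\inv$, jointly with $\maj$, on every row-equivalence class. In particular, the construction of Jin and Lin, given by them for eight sets of quadruple patterns, works for exactly $1058$ of the $2^{75}$ possible sets.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Macdonald polynomials $P_\lambda(X;q,t)$ form a basis of the symmetric functions over $\mathbb Q(q,t)$, with the Schur, Hall--Littlewood and Jack functions as special or limiting cases \cite{Mac}. A rescaling and a plethystic substitution turn them into the \emph{modified Macdonald polynomials} $\widetilde H_\lambda(X;q,t)$. Write $\T(\lambda)$ for the set of fillings of the diagram of $\lambda$ by positive integers. Haglund, Haiman and Loehr \cite{HHL} proved that
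\begin{equation}\label{E:main}
\widetilde H_\lambda(X;q,t)=\sum_{\sigma\in\T(\lambda)}x^\sigma t^{\maj(\sigma)}q^{\Omega(\sigma)}
\end{equation}
for the inversion statistic $\Omega=\inv$. The same formula for the queue inversion statistic $\Omega=\quinv$ was conjectured in \cite{CHMMW} and proved by Ayyer, Mandelshtam and Martin \cite{AMM}. The statistics are recalled in Section~\ref{S:prel}.

These two formulas agree in a refined sense. The \emph{row-equivalence class} $[\sigma]$ consists of the fillings obtained from $\sigma$ by permuting entries within rows.

\begin{theorem}[Jin and Lin {\cite[Theorem 1.1]{JL24}}]\label{T:JL}
For $\Omega=\inv$ and every filling $\sigma$,
\begin{equation}\label{E:row}
\sum_{\tau\in[\sigma]}t^{\maj(\tau)}q^{\Omega(\tau)}=\sum_{\tau\in[\sigma]}t^{\maj(\tau)}q^{\quinv(\tau)}.
\end{equation}
\end{theorem}

Jin and Lin then found sixteen further statistics satisfying \eqref{E:row}, and hence \eqref{E:main} \cite[Theorem 1.2]{JL25}. Eight of them count quadruples of entries whose order pattern lies in a prescribed set, and the other eight are their duals. From these they derived compact formulas and four monomial expansions of $\widetilde H_\lambda$, including that of Garbali and Wheeler \cite{GW}. Further applications appear in \cite{JL26}. Their eight sets are singled out by sufficient conditions, which leaves open what the complete list is. We find this list within a much larger class of statistics.

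\begin{definition}[Local statistics]\label{D:local}
Adjoin $0$ above and $\infty$ below each column of $\sigma\in\T(\lambda)$. For columns $i<j$ and $0\le r\le\lambda'_j$, the entries of these columns in rows $r+1$ and $r$ form a \emph{window}
$$(z,w,u,v)=\begin{pmatrix}z&w\\u&v\end{pmatrix}.$$
A \emph{weight} is a real function of $(z,w,u,v)$ that depends only on the positions of the symbols $0,\infty$ and on the relative order of the other entries. A statistic $\Omega$ is \emph{local} if there are weights $F$ and $F^\times$ such that $\Omega(\sigma)$ is the sum of $F$ over the windows in columns of equal height, plus the sum $\Omega^\times(\sigma)$ of $F^\times$ over the remaining windows.
\end{definition}

All eighteen statistics mentioned above are local. No integrality, positivity or symmetry is required of the weights.

A \emph{pattern} is one of the $75$ possible relative orders of four integers, with ties allowed. Let $S$ be a set of patterns, and let $g$ be either the number of inversions or the number of coinversions of a word. For a rectangular filling $\tau$, put
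$$\omega_{S,g}(\tau)=g(\text{top row of }\tau)+\#\{\text{windows without }0,\infty\text{ whose pattern is in }S\}.$$
Its \emph{dual} is $\omega^*_{S,g}(\tau)=\omega_{S,g}(\tau')$, where $\tau'$ arises by complementing the entries and turning $\tau$ upside down. Finally, let $\sigma_j$ be the rectangle formed by the columns of height $j$ in $\sigma$.

\begin{theorem}\label{T:main}
For a local statistic $\Omega$, the following are equivalent.
\begin{enumerate}
\item[(a)] Formula \eqref{E:main} holds for every partition $\lambda$.
\item[(b)] Identity \eqref{E:row} holds for every filling $\sigma$.
\item[(c)] We have
$$\Omega(\sigma)=\sum_j\omega(\sigma_j)+\varepsilon^\times(\sigma),$$
where $\varepsilon\in\{\inv,\quinv\}$, $\omega\in\{\omega_{S,g},\omega^*_{S,g}\}$, $g\in\{\inv,\coinv\}$, and $S$ is one of the $1058$ admissible rules of Definition~\ref{D:adm}.
\end{enumerate}
The $8\cdot1058=8464$ statistics in \textup{(c)} are pairwise distinct.
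\end{theorem}

The construction in \cite[Definition 3.2]{JL25} makes sense for any set $S$ of patterns. One treats the adjoined zeros as ordinary entries, counts the windows without $\infty$ in columns of equal height whose pattern is in $S$, and adds $\quinv^\times$. Call the result $\eta^S$.

\begin{corollary}\label{C:sets}
The statistic $\eta^S$ satisfies \eqref{E:main} for all $\lambda$ if and only if $S$ is an admissible rule. Thus exactly $1058$ of the $2^{75}$ sets of patterns have this property.
\end{corollary}

\begin{remark}
Lemma~\ref{L:order} uses the two-row case of the flips of \cite{AMM}, which go back to Loehr and Niese \cite{LN}. The separation of descent from non-descent columns in Proposition~\ref{P:II}, and the insertion of letters there, follow \cite[Propositions 5.2 and 7.2]{JL25}. Up to normalization, our two-row sums are the $q$-hit polynomials of Garsia and Remmel \cite{GR}, for which Dworkin \cite{Dw} and Haglund \cite{Hag} found statistics. Lemmas~\ref{L:order} and~\ref{L:opp} correspond to their known invariance under column permutations and their known symmetry. The $144$ rules of family (III) below need a different argument, as does the necessity part of the theorem.
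\end{remark}

Section~\ref{S:prel} fixes notation and Section~\ref{S:rules} lists the admissible rules. Sections~\ref{S:flip} and~\ref{S:suff} prove that (c) implies (b) and (a). Section~\ref{S:cut} shows how to extract finer identities from \eqref{E:main}, and Section~\ref{S:nec} uses them to prove that (a) implies (c). Section~\ref{S:final} contains some remarks.

\section{Preliminaries and notation}\label{S:prel}

Diagrams are drawn in the French way, $\lambda'_j$ is the height of column $j$, and $x^\sigma$ is the product of $x_c$ over the entries $c$ of $\sigma$. We write $[N]=\{1,\dots,N\}$ and use $\chi$ for the indicator of a statement. Since weights are real, $q$ is a positive real variable. Finite linear combinations of real powers of $q$ form an integral domain.

A \emph{descent} is a box whose entry exceeds the entry directly below it. A descent in row $r$ of a column of height $h$ contributes $h+1-r$ to $\maj$. Put
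\begin{equation}\label{E:Q}
Q(a,b,c)=\chi(b<c)+\chi(a>c)-\chi(a>b)\in\{0,1\}.
\end{equation}
Then $\quinv$ is the local statistic with $F=F^\times=Q(z,u,v)$, and $\inv$ is the one with $F=F^\times=\chi(w\ne0)\,Q(z,u,w)$. The next lemma is immediate from \eqref{E:Q}; compare \cite[Lemma 4.3]{JL25}.

\begin{lemma}\label{L:cross}
The values of $\maj$, $\inv^\times$ and $\quinv^\times$ on $\sigma$ depend only on the multiset in each row of each $\sigma_j$ and on the number of descents in each row of each $\sigma_j$.
\end{lemma}

For a rectangular filling $\tau$ with entries in $[N]$, the filling $\tau'$ is obtained by replacing each $c$ by $N+1-c$ and reversing the order of the rows. By \eqref{E:Q}, $\quinv(\tau')=\inv(\tau)$.

A weight is \emph{normalized} if it vanishes when $u=v=\infty$. Given a weight $F$, let $\phi(z,w)=F(z,w,\infty,\infty)$ for positive integers $z,w$, and let $\phi=0$ if an argument is $0$ or $\infty$. Then $F+\phi(u,v)-\phi(z,w)$ is normalized, and it defines the same statistic because the correction telescopes. The normalized weights are determined by $\Omega$: they can be read from two-column fillings whose right column has height one or two.

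For a multiset $B$, let $\Sym(B)$ be the set of its arrangements as a word, and let $\langle B\rangle$ be the $q$-multinomial coefficient of its multiplicities. By MacMahon's theorem, $\langle B\rangle$ enumerates $\Sym(B)$ by inversions with respect to any total order on the letters.

\section{The family of admissible rules}\label{S:rules}

Consider two columns $i,j$ with upper entries $a_i,a_j$. Two letters $y<y'$ can be placed below them, as $b_i$ and $b_j$, in two ways. Call a column \emph{inner} if its upper entry lies in $(y,y']$, and \emph{outer} otherwise. The pair is \emph{balanced} if both columns are inner or both are outer. This happens exactly when the two placements have the same number of descents. A placement is \emph{counted} by $S$ if its pattern lies in $S$.

\begin{definition}[Rules]
A set $S$ of patterns is a \emph{rule} if it has the following properties.
\begin{enumerate}
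\item Equal lower entries are never counted.
\item Exactly one of the two placements of $y<y'$ is counted.
\item For an unbalanced pair, the counted placement has $y'$ in the inner column.
\end{enumerate}
In a balanced pair, column $i$ \emph{leads} column $j$, written $i\to j$, if the counted placement is the one with $Q(a_i,b_i,b_j)=1$. Thus in the counted placement \emph{the leader holds $y$ if both columns are outer, and $y'$ if both are inner}.
\end{definition}

If the pair is unbalanced or $b_i=b_j$, then both $Q(a_i,b_i,b_j)$ and $Q(a_j,b_j,b_i)$ equal the indicator of being counted.

Let $p\le p'$ be the upper entries of a balanced pair. There are seven types:
$$\begin{array}{c|c|c|c|c|c|c}
\delta&\nu&\nu'&\kappa&\kappa'&\mu&\mu'\\\hline
y'<p&p'<y&p'=y&y<p,\ p'<y'&y<p,\ p'=y'&p<y,\ y'<p'&p=y,\ y'<p'
\end{array}$$
For each type with $p<p'$, a rule makes one of four choices. The leader is the left column ($\sL$), the right column ($\sR$), the column of $p'$ ($+$), or the column of $p$ ($-$). We denote this choice by the name of the type, and call $\sL,\sR$ \emph{sides} and $+,-$ \emph{signs}. For $p=p'$ only the first five types occur, and the choices are sides $\delta_0,\nu_0,\nu'_0,\kappa_0,\kappa'_0$. A rule is the same thing as a choice of these twelve parameters.

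\begin{definition}[Admissible rules]\label{D:adm}
A rule is \emph{admissible} if
\begin{equation}\label{E:star}
\kappa'_0\in\{\kappa_0,\nu'_0\}
\end{equation}
and it belongs to one of the following families.
\begin{enumerate}
\item[(I)] All twelve parameters are the same side.
\item[(II)] $\kappa=\kappa'=\mu=\mu'$ is a sign, and
\begin{itemize}
\item if $\delta$ is a side, then $\delta_0=\delta$;
\item if $\nu$ is a side, then $\nu_0=\nu$;
\item if $\nu'$ is a side, then $\nu=\nu'_0=\nu'$ and $\kappa_0=\kappa'_0$.
\end{itemize}
\item[(III)] For some sign $\theta$, we have $\delta=\nu=\nu'=\mu=\theta$ and $\kappa=-\theta$, and $(\mu',\kappa')$ is one of $(\theta,-\theta)$, $(-\theta,-\theta)$, $(\theta,\theta)$.
\end{enumerate}
\end{definition}

Condition \eqref{E:star} leaves six choices for $(\nu'_0,\kappa_0,\kappa'_0)$. In (II) there are two signs and six choices for $(\delta,\delta_0)$. The remaining parameters admit $2\cdot6\cdot6=72$ choices if $\nu'$ is a sign, and $4$ if it is a side. So the three families have $2$, $2\cdot6\cdot76=912$ and $2\cdot3\cdot4\cdot6=144$ members, for a total of $1058$.

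\begin{example}
The rule with all parameters $\sL$ gives $\quinv$. The eight sets of \cite{JL25} are the members of (II) in which $\delta$ and $\nu=\nu'$ are signs and all five subscripted parameters are $\sL$.

The rules in (III) all violate condition (3) of \cite[Definition 3.1]{JL25}. For $\theta=+$ and $(\mu',\kappa')=(+,-)$, a balanced window with $z\ne w$ is counted exactly when $(z-w)(u-v)<0$. Below the row $123$, the numbers of descents and of counted pairs are
$$\begin{array}{c|cccccc}
\text{lower row}&123&132&213&231&321&312\\\hline
\text{descents}&0&1&1&1&1&2\\
\text{all parameters }\sL&3&2&1&2&1&0\\
\text{this rule}&3&1&1&2&2&0
\end{array}$$
\end{example}

\section{Flips and two-row sums}\label{S:flip}

Place a word $a$ of length $m$ above a word $b$. Let $\des(a,b)$ be the number of descents, and let $f_S(a,b)$ be the number of pairs of columns counted by a rule $S$. Define
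$$W_S(a,B;\zeta)=\sum_{b\in\Sym(B)}\zeta^{\des(a,b)}q^{f_S(a,b)}.$$
For a total order $\prec$ on the columns, put $f_\prec(a,b)=\sum_{i\prec j}Q(a_i,b_i,b_j)$. If the leader of every balanced pair is its $\prec$-smaller column, then $f_S=f_\prec$.

\begin{lemma}\label{L:order}
The sum $W(A,B;\zeta)=\sum_{b\in\Sym(B)}\zeta^{\des(a,b)}q^{f_\prec(a,b)}$ is independent of $\prec$ and of the arrangement $a\in\Sym(A)$.
\end{lemma}

\begin{proof}
Rearranging $a$ amounts to changing $\prec$, so it suffices to transpose two columns $i\prec j$ that are adjacent in $\prec$. Exchange $b_i$ and $b_j$ if they are distinct and the pair is balanced, and do nothing otherwise. This involution preserves $\des$, and the old value of $Q(a_i,b_i,b_j)$ is the new value of $Q(a_j,b_j,b_i)$. By \eqref{E:Q}, the joint contribution of $i$ and $j$ with a third column depends only on the multiset $\{b_i,b_j\}$ and on the number of descents in columns $i,j$. Hence it is unchanged.
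\end{proof}

Call a rule $S$ \emph{good} if $W_S(a,B;\zeta)=W(A,B;\zeta)$ for all $A,B$ and all $a\in\Sym(A)$. The \emph{opposite} rule $\bar S$ reverses every leader, that is, it interchanges $\sL$ with $\sR$ and $+$ with $-$.

\begin{lemma}\label{L:opp}
If $S$ is good, then so is $\bar S$.
\end{lemma}

\begin{proof}
By \eqref{E:Q},
$$f_S(a,b)+f_{\bar S}(a,b)=\sum_{i\ne j}Q(a_i,b_i,b_j)=C-m\,\des(a,b),$$
where $C$ depends only on $A$ and $B$. Thus $W_S$ determines $W_{\bar S}$ in a way that does not depend on $S$. The two rules in (I) are opposite, and both are good by Lemma~\ref{L:order}.
\end{proof}

\begin{lemma}\label{L:block}
If the seven unsubscripted parameters are signs, then $W_S$ is the same for all choices of the subscripted parameters that satisfy \eqref{E:star}.
\end{lemma}

\begin{proof}
For each $p$, fix the multiset of letters below the entries $p$ of $a$. This fixes $\des$. It also fixes the contribution of the pairs with distinct upper entries, since signs ignore positions.

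Two columns $i<j$ with upper entry $p$ are counted when $b_i\lhd b_j$, for a certain tournament $\lhd$ on the letters. This tournament is monotone on the letters less than $p$ and on the letters greater than $p$. The parameters $\kappa_0,\kappa'_0,\nu'_0$ orient the three pairs among these two groups and $\{p\}$, and \eqref{E:star} says exactly that they do not form a cycle. So $\lhd$ is a total order, and the sum over the arrangements below $p$ is a $q$-multinomial coefficient.
\end{proof}

\section{Proof of Theorem \ref{T:main}: sufficiency}\label{S:suff}

We show that the rules in (II) and (III) are good, and then pass to arbitrary shapes.

\begin{proposition}\label{P:II}
Every admissible rule in family \textup{(II)} is good.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:opp}, assume that $\kappa=\kappa'=\mu=\mu'=+$. Fix the set $D$ of descent columns and the multiset of their lower entries. We treat three kinds of pairs.

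\emph{Pairs $i\in D$, $j\notin D$.} If $a_i>a_j$, the pair contributes $Q(a_i,b_i,b_j)=\chi(b_i<b_j)-\chi(a_i\le b_j)$. If $a_i\le a_j$, this expression vanishes, both columns are inner, and the pair is counted exactly when $j\to i$. The total is therefore
\begin{equation}\label{E:mixed}
\sum_{i\in D,\,j\notin D}\bigl(\chi(b_i<b_j)-\chi(a_i\le b_j)+\chi(a_i<a_j)+\chi(a_i=a_j,\ j\to i)\bigr).
\end{equation}
If $\kappa_0=\kappa'_0$, this is determined by the fixed data. In general it is determined once we also fix $Z=\{j:b_j=a_j\}$.

\emph{Pairs inside $D$.} The balanced ones have type $\delta$, and $(\delta,\delta_0)$ defines a total order on the columns. Apply Lemma~\ref{L:order} to the columns of $D$ and take the coefficient of $\zeta^{\#D}$. The sum over the arrangements inside $D$ is then independent of $(\delta,\delta_0)$.

\emph{Pairs outside $D$.} For each letter $y$, the parameters $\nu,\nu_0,\nu',\nu'_0$ define a total order $\prec_y$ on the columns with upper entry at most $y$. A pair with $b_i=y<b_j$ is counted exactly when $a_j>y$ or $i\prec_yj$. Insert the letters in increasing order. The $\beta_y$ copies of $y$ go into empty columns with upper entry at most $y$, and the number $H_y$ of such columns does not depend on earlier choices. This step contributes the factor
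$$q^{\beta_y\#\{j\notin D:\,a_j>y\}}\genfrac[]{0pt}{}{H_y}{\beta_y}_q,$$
whatever the order $\prec_y$ is.

Suppose that $\kappa_0=\kappa'_0$. By the above, $W_S$ is unchanged if we set $\delta=\nu=\nu'=+$ and $\delta_0=\nu_0=\nu'_0=\kappa_0$. All leaders then come from one total order, and Lemma~\ref{L:order} applies.

Suppose that $\kappa_0\ne\kappa'_0$, so that $\nu'$ is a sign. Fix $Z$ as well. When $y$ is inserted, its positions below upper entries $y$ are now prescribed, and the other copies go below upper entries less than $y$. In $\prec_y$, one of these two groups of columns entirely precedes the other. So the step again contributes a power of $q$ times a Gaussian coefficient, neither of which depends on $(\nu,\nu_0)$ or on earlier choices. Hence we may set $\delta=\nu=+$. Lemma~\ref{L:block} then reduces the claim to the case $\kappa_0=\kappa'_0$.
\end{proof}

For family (III) we remove an extreme entry, choosing its row according to $A$ and $B$.

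\begin{proposition}\label{P:III}
Every admissible rule in family \textup{(III)} is good.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m\le1$ being trivial. The inductive step for given $a,B$ succeeds in either of the following situations.

(i) \emph{Some column $i$ never leads.} The pairs containing $i$ then contribute
$$\sum_{j\ne i}Q(a_j,b_j,b_i)=\#\{j:b_j<b_i\}+\#\{j\ne i:a_j>b_i\}-\#\{j\ne i:a_j>b_j\}.$$
Fixing $b_i$ expresses $W_S$ through sums on $m-1$ columns evaluated at $\zeta/q$. The same recursion holds for $W$, by choosing an order $\prec$ in which $i$ is last.

(ii) \emph{For some $c\in B$, the contribution of each pair with $b_i=c\ne b_j$ is independent of $b_j$, and is the same for $S$ as for a good rule $S_0$.} Fixing the positions of $c$ and deleting those columns then gives the same recursion for $W_S$ and $W_{S_0}$.

\emph{Case $\kappa'=-\theta$.} By Lemmas~\ref{L:opp} and~\ref{L:block}, assume $\theta=+$, $\delta_0=\nu_0=\nu'_0=\sL$ and $\kappa_0=\kappa'_0=\sR$. Let $c=\min(A\cup B)$.

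Suppose that $c\in A$, and that $c\notin B$ or $\mu'=+$. The rightmost column with upper entry $c$ lies only in balanced pairs of types $\nu,\nu',\mu,\mu'$, and the last type requires $c\in B$. So this column never leads, and (i) applies.

Otherwise $c\in B$, and either $c\notin A$ or $\mu'=-$. Going through the possible values of $b_j$, we find that a pair with $b_i=c<b_j$ is counted exactly when
$$a_i=c<a_j,\qquad\text{or}\quad a_i>a_j>c,\qquad\text{or}\quad a_i=a_j\text{ and }i<j.$$
Such a pair never has type $\mu$, and has type $\mu'$ only if $c\in A$. So (ii) applies, with the rule $S_0$ in (II) obtained by setting $\mu=\mu'=-$.

\emph{Case $\kappa'=\mu'=\theta$.} Now assume $\theta=-$, $\kappa_0=\sR$ and $\delta_0=\nu_0=\nu'_0=\kappa'_0=\sL$. Let $c=\max(A\cup B)$. If $c\in A$, the rightmost column with upper entry $c$ lies only in balanced pairs of types $\delta,\kappa',\mu,\mu'$. It never leads, and (i) applies. If $c\notin A$, a pair with $b_i=c>b_j$ is counted exactly when $a_i>a_j$, or $a_i=a_j$ and $i>j$. If balanced, it has type $\nu$, $\nu'$ or $\kappa$. So (ii) applies, with the rule $S_0$ in (II) obtained by setting $\kappa'=\mu=\mu'=+$.
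\end{proof}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(a)}]
Let $\tau$ range over the rectangular fillings with row multisets $A_1,\dots,A_n$, listed from the top. Let $d_r$ be the number of descents in the $r$th row from the top. Since $S$ is good, summing over the rows from the bottom upwards gives
\begin{equation}\label{E:prod}
\sum_\tau q^{\omega_{S,g}(\tau)}\prod_r\zeta_r^{d_r}=\langle A_1\rangle\prod_{r=1}^{n-1}W(A_r,A_{r+1};\zeta_r).
\end{equation}
For $\omega^*_{S,g}$ the sum is accordingly $\langle A_n\rangle\prod_rW(A^c_{r+1},A^c_r;\zeta_r)$, where $A^c$ is the complemented multiset. Theorem~\ref{T:JL} for two-row rectangles states that
$$\langle B\rangle W(B^c,A^c;\zeta)=\langle A\rangle W(A,B;\zeta).$$
So the dual sum also equals \eqref{E:prod}. The restrictions of $\quinv$ and $\inv$ to rectangles are among these statistics. By Lemma~\ref{L:cross}, $(\maj,\Omega)$ and $(\maj,\varepsilon)$ are therefore equidistributed on the fillings with prescribed row multisets in every $\sigma_j$. These sets partition each row-equivalence class, so Theorem~\ref{T:JL} gives (b). Summing over all classes gives (a).
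\end{proof}

\section{Truncated columns}\label{S:cut}

From now on, $\Omega$ is a local statistic satisfying (a). We show that the upper parts of tall columns can be removed from \eqref{E:main}.

Fix $\varepsilon\in\{\inv,\quinv\}$, an alphabet $[N]$ with $N\ge2$, and a rectangle $\rho$ of height $n$. Attach $K\ge0$ \emph{truncated columns} of height $\ell=n+1$ to the left of $\rho$. They stand for the bottom parts of taller columns of pairwise distinct heights, so no zero is adjoined to them. Evaluate $\Omega$ and $\varepsilon$ on a filling of this figure by summing over all windows that meet $\rho$, and over the windows between truncated columns in rows at most $\ell$. If the weights $F^\times$ of both statistics vanish for $w=0$, we also allow $\ell=n$.

Give a descent in row $r$ of the $i$th truncated column the weight $s_it^{1-r}$, where $s_i$ is an indeterminate. For $s_i=t^h$, this is its contribution to $t^{\maj}$ in a column of height $h$. Let $\wt(\sigma)$ be the product of these weights with $x^\sigma t^{\maj(\sigma|_\rho)}$. For $c\in[N]^K$, define
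$$E(c)=\sum_\sigma\wt(\sigma)\bigl(q^{\Omega(\sigma)}-q^{\varepsilon(\sigma)}\bigr),$$
where the sum is over the fillings whose truncated columns have top entries $c$.

\begin{lemma}\label{L:cut}
Suppose that $K\le1$, or that $\Omega$ and $\varepsilon$ have the same weight $F^\times$. Then $E(c)=0$ for all $c$.
\end{lemma}

\begin{proof}
Suppose not. We give the truncated columns actual heights, from right to left, keeping the sums from vanishing. The result is a partition on which the generating functions of $\Omega$ and $\varepsilon$ differ, contrary to (a).

Assume that $k\ge1$ columns are still truncated, at height $\ell$, and that the corresponding sums $E_k(c)$, $c\in[N]^k$, are not all zero. Give column $k$ a height $h>\ell$, and extend the first $k-1$ columns to truncated columns of height $h+1$. The new sums are
$$E_{k-1}(c')=\sum_\pi\wt(\pi)\,E_k(c(\pi))\big|_{s_k=t^h}.$$
Here $\pi$ fills these $k$ columns from row $\ell$ upwards, its truncated columns have top entries $c'$, and $c(\pi)$ is its row $\ell$. The monomial $\wt(\pi)$ records the entries and descents above row $\ell$, together with a power of $q$ from the new windows. By hypothesis, this power is the same for both statistics.

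Assign to a monomial its total degree in $s_1,\dots,s_{k-1}$, its degree in $s_k$ and its degree in $t$. Let $(e_1,e_2,e_3)$ be the lexicographically least triple occurring in any $E_k(c)$, and let $L(c)$ be the corresponding part of $E_k(c)$. A descent of $\pi$ raises the first degree, or, if it lies in column $k$, the degree in $t$. Hence, for large $h$, the part of $E_{k-1}(c')$ of total $s$-degree $e_1$ and $t$-degree $he_2+e_3$ is
$$\sum_{\pi\text{ without descents}}\wt(\pi)\,L(c(\pi)).$$
Choose $(c',y)$ lexicographically largest with $L(c',y)\ne0$. The columns of $\pi$ weakly increase downwards. So in every nonzero term the first $k-1$ columns are constant, and column $k$ has entries at most $y$. For large $h$, the term in which column $k$ is constantly $y$ has larger degree in $x_y$ than all the others. Thus $E_{k-1}(c')\ne0$.
\end{proof}

\section{Proof of Theorem \ref{T:main}: necessity}\label{S:nec}

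We first determine $\Omega^\times$. We then prove \eqref{E:row} for rectangles with at most three rows, and solve it for two and three columns. Since $N$ is arbitrary and weights depend only on relative order, we may leave unused letters wherever they are needed.

\subsection{Columns of unequal height}

\begin{proposition}\label{P:cross}
Either $\Omega^\times=\inv^\times$ or $\Omega^\times=\quinv^\times$.
\end{proposition}

\begin{proof}
Use normalized weights. Apply Lemma~\ref{L:cut} with $K=1$, $\ell=n+1$ and $\rho$ a single column, and put $s=s_1t^{-n}$. List the rows from the top as $(z_0,w_0)=(c,0),(z_1,w_1),\dots,(z_n,w_n)$. Let \emph{window $r$} be $(z_r,w_r,z_{r+1},w_{r+1})$. A descent in window $r$ has weight $st^r$ in the left column and $t^r$ in the right column.

Take $n=1$, compare with $\quinv$, and extract the coefficient of $x_cx_zx_w$. If $z=w$, or exactly one of $z,w$ is less than $c$, we get $F^\times(c,0,z,w)=Q(c,z,w)$. In the other cases the two orders of $z,w$ have weights $0$ and $1$. The same applies to $\inv$. For $c<z<w$, the normalized weight is $1$ for $\quinv$ and $0$ for $\inv$. Let $\varepsilon$ be the one that agrees with $\Omega$ there.

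Let $e$ be the difference of the normalized weights $F^\times$ of $\Omega$ and $\varepsilon$, and put $\gamma_c(z,w)=e(c,0,z,w)$. Then $\gamma_c$ is antisymmetric. It vanishes if both arguments exceed $c$, or if exactly one is less than $c$. Differentiating $E(c)=0$ at $q=1$ gives
\begin{equation}\label{E:lin}
\sum_\sigma\wt(\sigma)\Bigl(\gamma_c(z_1,w_1)+\sum_{r=1}^{n-1}e(z_r,w_r,z_{r+1},w_{r+1})\Bigr)=0.
\end{equation}
We deduce that $e=0$. The \emph{kind} of $(z,w,u,v)$ is the pair $\chi(z>u)\,\chi(w>v)\in\{00,01,10,11\}$. Let $\bar e_\xi(z,w;B)$ be the sum of $e(z,w,u,v)$ over the $(u,v)\in\Sym(B)$ that give kind $\xi$.

\emph{Step 1: $\bar e_{00}=0$.} Take the coefficient of $s^0t^0$. The terms $\gamma_c$ cancel under interchange of the two columns. What remains is a sum over $z_1\ge c$, so we may fix $z_1$.

Let $n=2$, and fix the four letters and $z=z_1$. In a window of kind $00$, either $w$ is the least of $w,u,v$, or $z\le u<w\le v$. Hence $\bar e_{00}$ vanishes, except possibly for the values
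\begin{equation}\label{E:exc}
e(p_1,p_3,p_2,p_4)=-\bar e_{00}(p_1,p_2;\{p_3,p_4\}),\qquad p_1\le p_2<p_3\le p_4.
\end{equation}
We treat $p_1p_2p_3p_4=1122,\ 1123,\ 1233,\ 1234$ in this order. Take $n=3$ and $c=1$, and let the six letters be $p_1,\dots,p_4$ together with $12$, $12$, $23$, $24$, respectively. In each case, the only values not yet known to vanish are those in \eqref{E:exc}, and when they occur the two extra letters form the remaining row. This row cannot be put above or below the rows $(p_1,p_2),\{p_3,p_4\}$ without creating a descent. It can be attached to the rows $(p_1,p_3),(p_2,p_4)$. So a positive multiple of \eqref{E:exc} is zero.

\emph{Step 2: $\bar e_{01}=\bar e_{10}=0$ and $\gamma_c=0$.} The generating function of $k$ further rows without descents below a row $B=\{u,v\}$ is
$$R_k(B)=h_k(x_u,\dots,x_N)\,h_k(x_v,\dots,x_N),$$
where $h_k$ is the complete symmetric polynomial. It does not depend on the arrangement of $B$. By Step 1, the windows in such a tail therefore contribute nothing to \eqref{E:lin}. Moreover, the lexicographically leading monomial of $R_k(B)$ is $(x_ux_v)^k$. So a relation $\sum_BC_BR_k(B)=0$ for all $k$, with fixed polynomials $C_B$, forces all $C_B=0$.

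Taking the coefficient of $t^1$ for all $n$, we obtain, for all $c$, $A$ and $B$,
\begin{equation}\label{E:t1}
\sum s^{\chi(c>z)+\chi(z>u)}\bigl(\gamma_c(z,w)+e(z,w,u,v)\bigr)=0.
\end{equation}
The sum is over $(z,w)\in\Sym(A)$ and $(u,v)\in\Sym(B)$ with exactly one descent. The choice $c<\min A$ shows that $\bar e_{01}$ and $\bar e_{10}$ each sum to zero over $\Sym(A)$. If $A=\{p<p'\}$, the choice $c=p'$ gives $\bar e_{01}(p',p;B)=\bar e_{10}(p,p';B)=0$. Hence $\bar e_{01}=\bar e_{10}=0$. Now take $A=\{1,4\}$, $B=\{2,3\}$ and $c\in\{1,5\}$. Then \eqref{E:t1} gives $2(1-s)\gamma_c(1,4)=0$. These were the two remaining patterns of $\gamma_c$.

\emph{Step 3: $e=0$.} Suppose that $\bar e_\xi=0$. Then $e$ vanishes on a window of kind $\xi$ unless $u\ne v$ and exchanging $u,v$ preserves the kind. In that case the exchange negates $e$. For $n=3$, the sum over the last row below $(u,v)$ is
$$V(u,v)=\bigl(X+(st^2-1)X_{<u}\bigr)\bigl(X+(t^2-1)X_{<v}\bigr),$$
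where $X=x_1+\dots+x_N$ and $X_{<u}=x_1+\dots+x_{u-1}$. For $u<v$,
$$V(u,v)-V(v,u)=t^2(1-s)X\,(x_u+\dots+x_{v-1}).$$
So the terms in which window $1$ has kind $\xi$ and $z_1=z$ receive from that window a nonzero multiple of
\begin{equation}\label{E:anti}
\sum_{w,\ u<v}x_wx_ux_v\,(x_u+\dots+x_{v-1})\,e(z,w,u,v),
\end{equation}
where both orders of $u,v$ give kind $\xi$. Depending on $\xi$, either $w\le u$ throughout or $w>v$ throughout. Each monomial thus determines $(w,u,v)$. If \eqref{E:anti} vanishes for all $z$, then $e=0$ on kind $\xi$.

For $n=3$, the coefficient of $s^0t^2$ in \eqref{E:lin} involves only kind $00$ in window $1$ and kind $01$ in window $2$. The latter contributes nothing by Step 2. Varying $c$, we get \eqref{E:anti}${}=0$ for $\xi=00$, so $e=0$ on kind $00$.

For general $n$, the coefficient of $t^2$ now receives contributions only from window $1$ of kind $11$, followed by a tail without descents. Separating $B$ as in Step 2 and varying $c$ gives $\bar e_{11}=0$.

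Finally return to $n=3$. Window $2$ contributes nothing, since all $\bar e_\xi$ vanish. Comparing $c=z$ with $c=z+1$ isolates $z_1=z$, and the factors $1,t,st,st^2$ separate the four kinds. So \eqref{E:anti} vanishes for every $\xi$, and $e=0$.
\end{proof}

From now on we take for $F^\times$ the weight of $\varepsilon$ given in Section~\ref{S:prel}. We write $\omega$ for the restriction of $\Omega$ to rectangles.

\subsection{Row-equivalence classes}

\begin{proposition}\label{P:rows}
Identity \eqref{E:row} holds on every rectangle $\rho$ with $n\le3$ rows.
\end{proposition}

\begin{proof}
For row multisets $\mathbf A=(A_1,\dots,A_n)$, listed from the top, let $\Delta(\mathbf A)$ be the sum of $x^\tau t^{\maj(\tau)}(q^{\omega(\tau)}-q^{\varepsilon(\tau)})$ over their class. By Theorem~\ref{T:JL}, it suffices to show that all $\Delta(\mathbf A)$ vanish.

Apply Lemma~\ref{L:cut}, with $\ell=n+1$ if $\varepsilon=\quinv$ and $\ell=n$ if $\varepsilon=\inv$. Read a truncated column downwards as $c_0,c_1,\dots,c_n$, where $c_n=\infty$ in the second case. Its windows with $\rho$ have total weight
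$$\psi(\mathbf A)=\sum_{r=1}^n\sum_{a\in A_r}Q(c_{r-1},c_r,a).$$
We use two sorts of columns, called \emph{probes}: $(c,N,N,\dots)$ for $c\in[N]$, and, if $n=3$, $(c+1,c,N,\dots)$ for $c\in[N-1]$. Let $A^{<c}$ be the number of elements of $A$ less than $c$. The values of $\psi$ on the probes are, respectively,
$$A_1^{<c}+\sum_{r\ge2}A_r^{<N}\qquad\text{and}\qquad A_2^{<c}+A_3^{<N}.$$
Together with the total content, these values determine $\mathbf A$. Indeed, the first sort determines $A_1$. The second gives the multiplicities of $1,\dots,N-2$ in $A_2$, and, for $c=1$, the multiplicity of $N$ in $A_3$ and hence in $A_2$.

Order the monomials in $t,x_1,\dots,x_N$ by increasing degree in $t$, breaking ties by decreasing degree in $x_N$, then in $x_{N-1}$, and so on. This order is compatible with multiplication. Among the truncated columns with the same top entry and the same number of descents as a given probe, that probe alone has the first monomial.

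Suppose that some $\Delta(\mathbf A)$ is nonzero. Take the first monomial occurring in any of them, and let $\Delta_0(\mathbf A)$ be its coefficient in $\Delta(\mathbf A)$. Choose any list of $K$ probes, with top entries $c\in[N]^K$, descent numbers $j_i$ and functions $\psi_i$. Extracting the first possible monomial from the coefficient of $\prod_is_i^{j_i}$ in $E(c)=0$ gives
$$\sum_{\mathbf A}\Delta_0(\mathbf A)\prod_{i=1}^Kq^{\psi_i(\mathbf A)}=0.$$
As the list is arbitrary, the product may be replaced by any polynomial in the quantities $q^{\psi(\mathbf A)}$. The $\mathbf A$ with $\Delta_0(\mathbf A)\ne0$ have a common content, so these quantities separate them. Interpolation gives $\Delta_0=0$, a contradiction.
\end{proof}

\subsection{Two columns}

Put $\omega^*(\tau)=\omega(\tau')$. By Theorem~\ref{T:JL}, $\omega^*$ also satisfies \eqref{E:row} on rectangles with at most two rows.

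\begin{proposition}\label{P:two}
One of $\omega,\omega^*$ equals $\omega_{S,g}$ for a rule $S$ and some $g\in\{\inv,\coinv\}$.
\end{proposition}

\begin{proof}
Normalize $F$. Write $g$ for its values on windows with $z=w=0$, and $f$ for its values on windows without $0,\infty$. The shape $(2)$ shows that $g$ counts inversions or coinversions.

For multisets $A,B$ of size two, consider the row vector $\mathbf g_A=(q^{g(a)})$ and the matrix $M_{AB}(\zeta)=(\zeta^{\des(a,b)}q^{f(a,b)})$, indexed by $a\in\Sym(A)$ and $b\in\Sym(B)$. Let $\mathbf 1$ be the all-ones column vector. Proposition~\ref{P:rows} and \eqref{E:prod} give $\mathbf g_A\mathbf 1=\langle A\rangle$ and
\begin{align*}
\mathbf g_AM_{AB}(t)\mathbf 1&=\langle A\rangle W(A,B;t),\\
\mathbf g_AM_{AB}(t)M_{BC}(t^2)\mathbf 1&=\langle A\rangle W(A,B;t)W(B,C;t^2).
\end{align*}
Define
$$\mathbf l_{AB}=\mathbf g_AM_{AB}(t)-\frac{\langle A\rangle}{\langle B\rangle}W(A,B;t)\,\mathbf g_B,\qquad
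\mathbf r_{BC}=M_{BC}(t^2)\mathbf 1-W(B,C;t^2)\mathbf 1.$$
Then $\mathbf l_{AB}\mathbf 1=\mathbf g_B\mathbf r_{BC}=\mathbf l_{AB}\mathbf r_{BC}=0$. Both vectors vanish if $B$ has a repeated letter. If $\mathbf r_{BC}\ne0$, then $\mathbf r_{BC}$ and $\mathbf 1$ form a basis, so $\mathbf l_{AB}=0$. Any relative order of $(A,B)$ and any relative order of $(B,C)$, with $B$ consisting of distinct letters, can be realized with the same $B$. Hence either all $\mathbf r_{BC}$ vanish or all $\mathbf l_{AB}$ vanish.

Write $a/b$ for the two-row filling. The two alternatives say, respectively, that
$$\sum_bt^{\des(a,b)}q^{\omega(a/b)-\omega(a)}\qquad\text{or}\qquad\sum_at^{\des(a,b)}q^{\omega(a/b)-\omega(b)}$$
does not depend on the arrangement of the row that is held fixed. Passing from $\omega$ to $\omega^*$ interchanges them, so assume the first. The two-row identity then gives $\sum_b\zeta^{\des(a,b)}q^{f(a,b)}=W(A,B;\zeta)$ for every $a$ of length two. This says precisely that $f$ is the indicator of a rule.
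\end{proof}

\subsection{Three columns}

\begin{proposition}\label{P:three}
If $S$ is a rule and $\omega_{S,g}$ satisfies \eqref{E:row} on the shape $(3,3)$, then $S$ is admissible.
\end{proposition}

\begin{proof}
Fix multisets $A,B$ of size three and a number $d$ of descents. The \emph{excess} of $a\in\Sym(A)$ is the coefficient of $\zeta^d$ in $W_S(a,B;\zeta)-W(A,B;\zeta)$. By hypothesis, the excesses weighted by $q^{g(a)}$ sum to zero. So they all vanish if they are all nonnegative, or all nonpositive, for $q>0$. In each test below, the coefficient of $W$ is found by letting the leaders follow a total order.

Name the columns $i,j,k$ so that $a_i\le a_j\le a_k$. They may stand in any left-to-right order. If $B=\{y_1<y_2<y_3\}$, a word such as $231$ means $(b_i,b_j,b_k)=(y_2,y_3,y_1)$.

\emph{Test 1.} Let $B=\{y,y',y'\}$ with $y<y'$, and let the columns be all inner or all outer. The three words give $3q$ if the relation $\to$ is a cycle, and $1+q+q^2$ otherwise. The excess is $-(1-q)^2$ or $0$, so there is no cycle. In particular, if both adjacent pairs of columns follow the same side, then so does the third pair. This yields the following implications.
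\begin{equation}\label{E:sides}
\begin{array}{c|ccccccc}
\text{if this parameter is a side,}&\delta&\nu&\kappa&\nu'&\kappa'&\mu&\mu'\\\hline
\text{then it equals}&\delta_0&\nu_0&\kappa_0&\nu,\nu'_0&\kappa,\kappa'_0&\delta&\delta
\end{array}
\end{equation}

\emph{Test 2.} Let $a_i\le y_1<a_j\le y_2<a_k\le y_3$ and $d=1$, or let $y_1<a_i\le y_2<a_j\le y_3<a_k$ and $d=2$. The words with $d$ descents are a central word, $231$ or $312$ respectively, and the three words obtained from it by one exchange. The pairs of the central word are balanced, and are counted when $i\to j$, $j\to k$ and $k\to i$, respectively. Each other word has two unbalanced pairs, exactly one of which is counted. If $r$ of the three relations hold, the sum is
$$q^r+rq+(3-r)q^2.$$
The excess is $0$ for $r=1,2$, and is $(1-q)^2$ or $q(1-q)^2$ for $r=0,3$. So again there is no cycle.

The pair $\{i,k\}$ is governed by some $\gamma\in\{\mu,\mu'\}$. The other two pairs are governed by some $\alpha\in\{\delta,\nu,\nu'\}$ and $\beta\in\{\kappa,\kappa'\}$, and all combinations occur. A cyclic orientation compatible with the signs among $\alpha,\beta,\gamma$ imposes one left-right condition for each side among them. These conditions can be met unless all three parameters are the same side. Therefore, for all such $\alpha,\beta,\gamma$,
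\begin{equation}\label{E:abc}
\begin{aligned}
&\text{if $\gamma$ is a sign, then }\gamma\in\{\alpha,\beta\};\\
&\text{if $\gamma$ is a side, then }\alpha=\beta=\gamma\text{ or }\{\alpha,\beta\}=\{+,-\}.
\end{aligned}
\end{equation}

\emph{Test 3.} Let $A=\{1,3,4\}$, $B=\{1,2,3\}$ and $d=2$. Suppose that $\delta=\mu'=-\mu$ is a sign. For every $a$, the words $123,312,213,321$ have $0,0,2,2$ counted pairs if this sign is $+$, and $2,2,0,0$ if it is $-$. The sum is $2+2q^2$ instead of $(1+q)^2$, so this case is impossible.

\emph{Test 4.} Let $y_1<a_i\le y_2<a_j<a_k\le y_3$ and $d=2$. Let $e_1,e_2,e_3$ be the indicators of $i\to j$, $i\to k$, $j\to k$ for the letters $y_1,y_3$. Let $e_4$ be the indicator of $j\to k$ under $\delta$. The words $312,321,123,132$ give
$$q^{e_1+e_4}+q^{e_2+1-e_4}+q^{2-e_2-e_3}+q^{1-e_1+e_3}.$$
If $e_1=e_2$, this is the required value $(1+q)^2$. If $e_1\ne e_2$, then $e_3=e_2$ by Test 1, and the sum is $(1+q)^2$ for $e_4=e_3$ and $2+2q^2$ otherwise. Hence $e_1\ne e_2$ forces $e_3=e_4$.

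Now let $\delta$ be a sign $\theta$. If $\kappa$ is a side, take $a_k<y_3$ and put column $i$ in the middle. One of the two orders of $j,k$ then violates this condition. If $(\kappa,\kappa')=(\theta,-\theta)$, it is violated for $a_k=y_3$. Thus
\begin{equation}\label{E:kappa}
\text{if $\delta$ is a sign $\theta$, then $\kappa$ is a sign and }(\kappa,\kappa')\ne(\theta,-\theta).
\end{equation}

\emph{Test 5.} Let $B=\{1,2,3\}$ and $d=1$. First take $A=\{2,2,2\}$. If \eqref{E:star} fails, the tournament $\lhd$ of Lemma~\ref{L:block} is a cycle, and the sum is $3q+3q^2\ne\langle B\rangle$. So \eqref{E:star} holds.

Next take $A=\{1,2,2\}$, and suppose that $\nu'$ is a side and $\kappa_0\ne\kappa'_0$. Let $e_1,e_2$ indicate $i\to j$, $i\to k$ under $\nu'$, and let $e_3$ indicate $j\to k$ under $\kappa_0$. The words $231,213,312,321$ give
$$q^{e_1+e_3}+q^{e_2+1-e_3}+q^{1-e_2+e_3}+q^{2-e_1-e_3}.$$
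This is the required value $(1+q)^2$ if $e_1=e_2$, and it is $4q$ or $2+2q^2$ otherwise. So only $a=(2,1,2)$ has nonzero excess, which is impossible. Hence $\kappa_0=\kappa'_0$ whenever $\nu'$ is a side.

\emph{Combining the tests.} Suppose that $\mu$ or $\mu'$ is a side. By \eqref{E:sides}, $\delta$ is the same side. By \eqref{E:abc}, so are $\kappa,\kappa'$, then $\nu,\nu'$, and then both $\mu,\mu'$. By \eqref{E:sides}, $S$ is in family (I).

Now let $\mu,\mu'$ be signs. If $\kappa=\kappa'=\mu=\mu'$, then $S$ is in family (II), by \eqref{E:sides} and Test 5. Otherwise some $\theta\in\{\mu,\mu'\}$ differs from $\kappa$ or $\kappa'$, and \eqref{E:abc} gives $\delta=\nu=\nu'=\theta$. If $\mu\ne\mu'$, then \eqref{E:abc} with $\gamma=-\theta$ gives $\kappa=\kappa'=-\theta$, and Test 3 gives $\mu=\theta$. If $\mu=\mu'=\theta$, then $\kappa,\kappa'$ are signs by \eqref{E:kappa} and \eqref{E:sides}. They are not both $\theta$, so \eqref{E:kappa} gives $\kappa=-\theta$. In both cases $S$ is in family (III).
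\end{proof}

\subsection{End of the proof}

Propositions~\ref{P:cross}--\ref{P:three} show that (a) implies (c). It remains to see that the statistics in (c) are distinct.

The shape $(2,1)$ determines $\varepsilon$. The normalized weight of $\omega_{S,g}$ determines $(S,g)$ and takes only the values $0,1$. The dual statistics are then also distinct from each other. To separate the two groups, consider the two-row fillings $42/13$ and $24/31$. Both are fixed by $\tau\mapsto\tau'$ with $N=4$, and both are counted by every rule. So the normalized weight of $\omega^*_{S,g}$ takes on them the values $1+g(42)-g(13)$ and $1+g(24)-g(31)$. One of these is $2$. Hence no $\omega^*_{S,g}$ equals any $\omega_{S',g'}$, and Theorem~\ref{T:main} is proved.

\begin{proof}[Proof of Corollary~\ref{C:sets}]
If $S$ is admissible, then $\eta^S$ has the form (c) with $\varepsilon=\quinv$. Here $g=\coinv$ if $\nu_0=\sL$, and $g=\inv$ if $\nu_0=\sR$. Conversely, let $\eta^S$ satisfy (a). Its weight $F$ is normalized and takes only the values $0,1$, so its restriction to rectangles is not a dual statistic. It is therefore $\omega_{S',g}$ with $S'$ admissible. Uniqueness of normalized weights gives $S=S'$.
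\end{proof}

\section{Final remarks}\label{S:final}

The monomial expansions in \cite[Theorem 1.4]{JL25} are obtained by grouping fillings according to the row multisets of their rectangles. By \eqref{E:prod} and Lemma~\ref{L:cross}, the sum over such a group depends only on $\varepsilon$. So this grouping gives the same expansions for $\inv$ and $\quinv$ themselves, and by Theorem~\ref{T:main} no local statistic gives further ones. Shorter expressions for the factors of these expansions are due to Garbali \cite{Ga}.

The proof of \eqref{E:prod} allows a different admissible rule between each two consecutive rows of each rectangle. This gives further formulas for $\widetilde H_\lambda$, with statistics that are no longer local. We have not classified weights that depend on the row index or on the actual column heights. Our argument for family (III) is recursive, and it would be interesting to replace it by an explicit bijection like the one in \cite{JL25}.

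\begin{thebibliography}{99}

\bibitem{AMM} A. Ayyer, O. Mandelshtam and J. B. Martin, Modified Macdonald polynomials and the multispecies zero-range process: I, \emph{Algebr. Comb.} 6 (2023).

\bibitem{CHMMW} S. Corteel, J. Haglund, O. Mandelshtam, S. Mason and L. Williams, Compact formulas for Macdonald polynomials and quasisymmetric Macdonald polynomials, \emph{Selecta Math.} 28 (2022).

\bibitem{Dw} M. Dworkin, An interpretation for Garsia and Remmel's $q$-hit numbers, \emph{J. Combin. Theory Ser. A} 81 (1998).

\bibitem{Ga} A. Garbali, Positivity of the basic hypergeometric series and the MacMahon identity, arXiv:2610.07549.

\bibitem{GW} A. Garbali and M. Wheeler, Modified Macdonald polynomials and integrability, \emph{Comm. Math. Phys.} 374 (2020).

\bibitem{GR} A. M. Garsia and J. B. Remmel, $Q$-counting rook configurations and a formula of Frobenius, \emph{J. Combin. Theory Ser. A} 41 (1986).

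\bibitem{Hag} J. Haglund, $q$-Rook polynomials and matrices over finite fields, \emph{Adv. in Appl. Math.} 20 (1998).

\bibitem{HHL} J. Haglund, M. Haiman and N. Loehr, A combinatorial formula for Macdonald polynomials, \emph{J. Amer. Math. Soc.} 18 (2005).

\bibitem{JL24} E. Y. Jin and X. Lin, Modified Macdonald polynomials and $\mu$-Mahonian statistics, arXiv:2407.14099.

\bibitem{JL25} E. Y. Jin and X. Lin, Monomial expansions of modified Macdonald polynomials, arXiv:2506.23373.

\bibitem{JL26} E. Y. Jin and X. Lin, Combinatorial formulas for Macdonald polynomials by superizations, arXiv:2602.12672.

\bibitem{LN} N. Loehr and E. Niese, A bijective proof of a factorization formula for specialized Macdonald polynomials, \emph{Ann. Comb.} 16 (2012).

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\end{thebibliography}

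\end{document}
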